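\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\Th{\operatorname{Th}}
\def\tp{\operatorname{tp}}
\def\alg{{\rm alg}}
\def\sep{{\rm sep}}
\def\FF{\mathbb{F}}
\def\CB{\mathcal{B}}
\def\CS{\mathcal{S}}
\def\CY{\mathcal{Y}}
\def\fg{\mathfrak{g}}
\def\Trg{T_{\rm rg}}
\def\Tsp{T^{\rm sp}}

\title[Simple PAC fields and ACFA in Keisler's order]{An $n$-variable theorem for ultrapowers, and the Keisler classes of simple PAC fields and of ACFA}
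\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the class in Keisler's order of every simple unstable PAC field and of every completion of ACFA. Let $\Tsp_p$ be the theory of infinite symplectic spaces over $\FF_p$. We show that
\begin{itemize}
\item[(i)] every completion of ACFA of characteristic $p>0$ is equivalent to $\Tsp_p$,
\item[(ii)] every bounded PAC field of characteristic $p>0$ that has a separable extension of degree divisible by $p$, and in particular every pseudofinite field of characteristic $p$, is equivalent to $\Tsp_p$,
\item[(iii)] all other completions of ACFA, and all other bounded PAC fields that are not separably closed, are equivalent to the random graph.
\end{itemize}
The proof replaces a type by a tuple of full algebraic dimension, a step that resembles Kim's $n$-variable theorem. The discarded coordinates form a family of finite covers. We prove that, even under wild ramification, choosing coherently among their sheets requires only the separation of sets and linear algebra over $\FF_p$.
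\end{abstract}

\maketitle

\section{Introduction}

We locate the standard simple theories of fields in Keisler's order. For complete countable theories, $T_1\trianglelefteq T_2$ means that every regular ultrafilter that saturates $T_2$ also saturates $T_1$ \cite{Kei67}. The stable theories make up the two lowest classes \cite{She90}, and the theory $\Trg$ of the random graph is least among the unstable ones \cite{Mal12}. Malliaris and Shelah found a dividing line inside the simple unstable theories \cite{MS13}, then infinitely many classes \cite{MS18}, and finally continuum many \cite{MS21}. The theories that produce these many classes are built from random graphs and hypergraphs.

The main simple theories that come from algebra are those of pseudofinite fields, of bounded pseudo-algebraically closed (PAC) fields, and of fields with a generic automorphism (ACFA) \cite{Hru02,CH99}. The bounded PAC fields are exactly the simple ones \cite{CP98,Cha99}. Apart from the separably closed fields, all these theories are unstable \cite{Dur80}, so they lie above $\Trg$. Upper bounds are harder to find. For instance, a pseudofinite field interprets random hypergraphs of every arity \cite{Bey10}. We know of no published result that identifies the Keisler class of any of these unstable theories.

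In this paper we identify all of them. Write $\Tsp_p$ for the theory of infinite $\FF_p$-vector spaces with a nondegenerate alternating form. We prove the following in ZFC (Corollaries \ref{cor: ACFA} and \ref{cor: PAC}).
\begin{itemize}
\item[(i)] A completion of ACFA is equivalent to $\Tsp_p$ in characteristic $p>0$, and to $\Trg$ in characteristic $0$.
\item[(ii)] Let $F$ be a bounded PAC field, not necessarily perfect, that is not separably closed. If $F$ has characteristic $p>0$ and $p$ divides the order of $\Gal(F)$, then $\Th(F)$ is equivalent to $\Tsp_p$. Otherwise it is equivalent to $\Trg$.
\end{itemize}
The main content lies in positive characteristic. How the representatives $\Trg$ and $\Tsp_p$ compare with each other is a question about ultrafilters alone, and we do not treat it here.

\smallskip

One step of our proof resembles the $n$-variable theorem of Kim \cite{Kim26}. For a large family of dividing lines, he removes from a witness every coordinate that is algebraic over the other coordinates and the parameters, keeping only a statement about its finite fibre. What remains has full algebraic dimension, and can be moved from one structure to another by genericity. Keisler's order is not considered in \cite{Kim26}, but for types in ultrapowers a transcendence basis plays a similar role. A tuple of full dimension is realized by regularity alone. The new difficulty is that there are now many finite fibres, and one must choose points in all of them by a single internal rule. Our $n$-variable theorem for ultrapowers (Theorem \ref{thm: n-var}) says when this can be done.

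In characteristic $p$, the covers $Y^p-Y=at$ depend additively on $a$, so such a rule must solve linear equations over $\FF_p$. This is where $\Tsp_p$ comes from. We have to show that nothing more is needed, although covers of degree prime to $p$ can sit on top of wild ones, and the Galois groups need not be solvable or split. Section \ref{sec: sparse} isolates a class of vector spaces in which linear equations can be solved by separating sets. Section \ref{sec: layers} cuts the Galois group into boundedly many layers, and shows by a cohomological induction that the dual of each abelian layer of order prime to $p$ is in this class. Section \ref{sec: n-var} proves the $n$-variable theorem, and Sections \ref{sec: ACFA} and \ref{sec: PAC} apply it.

\section{Preliminaries}

\subsection{Keisler's order and internal extension properties}

\begin{notation}
Throughout, $D$ is a regular ultrafilter on an infinite cardinal $\lambda$.
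\begin{itemize}
\item[(i)] A set is \emph{small} if its size is at most $\lambda$. The word \emph{finite} always has its literal meaning.
\item[(ii)] An object $X$ is \emph{internal} if it is an ultraproduct $\prod_\tau X_\tau/D$. Operations on internal objects, such as direct sums and cohomology, are performed at each $\tau$. \emph{For most $\tau$} means on a set in $D$. We write $M^D$ for the ultrapower of $M$.
\item[(iii)] $D$ \emph{saturates} a complete countable theory $T$ if $M^D$ is $\lambda^+$-saturated for some, equivalently every, $M\models T$ \cite{Kei67}.
\end{itemize}
By regularity, for each small set $I$ there are finite sets $u_\tau\subseteq I$ such that every $i\in I$ lies in $u_\tau$ for most $\tau$. We call $(u_\tau)$ a \emph{regularization} of $I$.
\end{notation}

\begin{fact}\cite{Mal12}\label{fact: rg}
If $T$ is unstable, then $\Trg\trianglelefteq T$.
\end{fact}

\begin{definition}
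We consider the following properties of $D$, where $p$ is a prime.
\begin{itemize}
\item[(S)] Every map from a small subset of an internal set to a finite set extends to an internal map.
\item[(L$_p$)] Every linear form on a small subspace of an internal $\FF_p$-vector space extends to an internal linear form.
\end{itemize}
By regularity it suffices to check them for ultraproducts of finite sets and of finite spaces.
\end{definition}

Property (S) is the separation property of \cite{Mal12}.

\begin{lemma}\label{lem: S and L}
\begin{itemize}
\item[(i)] If $D$ saturates $\Trg$, or if $D$ has {\rm(L$_p$)}, then $D$ has {\rm(S)}.
\item[(ii)] Suppose $M$ interprets, with parameters, an infinite $\FF_p$-space $V$ with a nondegenerate bilinear form. If $D$ saturates $\Th(M)$, then $D$ has {\rm(L$_p$)}.
\item[(iii)] $D$ saturates $\Tsp_p$ if and only if $D$ has {\rm(L$_p$)}.
\end{itemize}
\end{lemma}
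\begin{proof}
(i) It is enough to separate two disjoint small subsets of $X=\prod X_\tau/D$ by an internal set, where each $X_\tau$ is finite. In the first case, embed each $X_\tau$ into the random graph and take the neighbourhood of a suitable vertex of the ultrapower. In the second case, apply (L$_p$) to the space with internal basis $X$.

(ii) Embed the finite spaces into $V$. If $f$ is a linear form on a small subspace $W\subseteq V^D$, then $\{\langle x,w\rangle=f(w):w\in W\}$ is finitely satisfiable by nondegeneracy. A realization gives an internal extension of $f$.

(iii) One direction is (ii). By quantifier elimination, a nonalgebraic $1$-type over a small subspace $W$ has the form $\{x\ne w,\ \langle x,w\rangle=f(w):w\in W\}$ with $f$ linear. Extend $f$ to an internal form $(f_\tau)$ and take a regularization of $W$. Choose $x_\tau$ with $x_\tau\neq w_\tau$ and $\langle x_\tau,w_\tau\rangle=f_\tau(w_\tau)$ for all $w\in u_\tau$. Then $(x_\tau)$ realizes the type.
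\end{proof}

\begin{lemma}\label{lem: pull back}
Let $M\prec M_\tau$ for each $\tau$. A small set of formulas over $M^D$ that is realized in $\prod M_\tau/D$ is realized in $M^D$.
\end{lemma}
\begin{proof}
Regularize the set. At $\tau$, choose a tuple in $M$ satisfying those formulas of $u_\tau$ that hold of the $\tau$-th coordinate of the given realization.
\end{proof}

The next lemma is a form of Shelah's result that saturation of an unstable theory makes the cut above $\omega$ wide \cite[Chapter VI]{She90}.

\begin{lemma}\label{lem: overspill}
Assume {\rm(S)}. Let $(a_n)_{n<\omega}$ be elements of an internal set, and let $(S_i)_{i\in I}$ be a small family of internal subsets, each containing all but finitely many $a_n$. Then $\bigcap_iS_i\neq\emptyset$.
\end{lemma}
\begin{proof}
Fix a nonstandard $h\in\omega^D$, and $n_i\geq1$ such that $a_n\in S_i$ for $n\geq n_i$. Let $h_{i,\tau}\le h_\tau$ be largest such that $a_{n,\tau}\in S_{i,\tau}$ whenever $n_i\le n\le h_{i,\tau}$. Each $h_i$ is nonstandard. By (S), some internal set contains $\omega$ and none of the $h_i$. Let $c+1$ be the least element outside it. Then $c$ is nonstandard and below every $h_i$, so $(a_{c_\tau,\tau})_\tau$ lies in every $S_i$.
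\end{proof}

\subsection{PAC fields and difference fields}

A profinite group is \emph{bounded} if it has finitely many open subgroups of each index. A field $F$ is \emph{bounded} if its absolute Galois group $\Gal(F)$ is. If $F$ is bounded and $F\prec F'$, then restriction $\Gal(F')\to\Gal(F)$ is an isomorphism, and we identify the two groups.

\begin{fact}\cite[Chapters 11 and 20]{FJ08}, \cite{CP98}\label{fact: PAC}
Let $F$ be a bounded PAC field.
\begin{itemize}
\item[(i)] $\Gal(F)$ is projective.
\item[(ii)] If $R$ is a countable regular extension of $F$, then $R$ embeds over $F$ into some $F'\succ F$. If $F$ has infinite degree of imperfection, then we can take $F'$ separable over $R$.
\item[(iii)] Let $F\prec F_1$ and $F\prec F_2$. If $F_1$ and $F_2$ are regular extensions of a common subfield $E\supseteq F$, then $F_1\equiv_EF_2$.
\end{itemize}
\end{fact}

\begin{fact}\cite{Dur80}\label{fact: Duret}
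A PAC field that is not separably closed is unstable.
\end{fact}

\begin{fact}\cite[Sections 1 and 2]{CH99}\label{fact: ACFA}
ACFA is the model companion of the theory of fields with an automorphism $\sigma$. Its models are algebraically closed and have pseudofinite fixed fields. Let $E$ be an algebraically closed subfield of a model, with $\sigma(E)=E$.
\begin{itemize}
\item[(i)] Any two models containing $(E,\sigma)$ are elementarily equivalent over $E$.
\item[(ii)] All elements that satisfy no nonzero difference polynomial over $E$ have the same type over $E$. For any other element $a$, the field $E(\sigma^i(a):i\in\mathbb Z)$ has finite transcendence degree over $E$.
\end{itemize}
\end{fact}

We use without comment the five-term inflation--restriction sequence and the K\"unneth formula for finite groups \cite{NSW08}.

\section{Sparse spaces}\label{sec: sparse}

In this section $\FF$ is a finite field, and internal spaces are ultraproducts of finite-dimensional $\FF$-spaces.

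\begin{definition}
A \emph{marked space} is an internal space $X$ with a subspace $X^\flat$, not necessarily internal, of \emph{marked} vectors. Internal subspaces and quotients carry the induced marks, and $X\otimes Y$ is marked by $X^\flat\otimes Y^\flat$. We say $X$ is \emph{sparse} if there are
\begin{itemize}
\item[$\ast$] a finite chain of internal subspaces $X=X_0\supseteq\cdots\supseteq X_r=0$, and
\item[$\ast$] internal sets $J_i$ and internal linear embeddings $X_i/X_{i+1}\to\FF^{J_i}$,
\end{itemize}
such that every vector of $X_i\cap X^\flat$ is sent to a function with finite support.
\end{definition}

\begin{lemma}\label{lem: closure}
\begin{itemize}
\item[(i)] Suppose $X$ is an internal direct sum, and each marked vector lies in the sum of finitely many summands of finite dimension. Then $X$ is sparse.
\item[(ii)] Suppose an internal linear map $X\to Y$ sends marked vectors to marked vectors. If $Y$ and the kernel are sparse, then so is $X$.
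\item[(iii)] If $X$ and $Y$ are sparse, then so is $X\otimes Y$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), choose bases of the summands at each $\tau$. For (ii), pull back the chain of $Y$ and continue with the chain of the kernel.

For (iii), let $(X_i)$ and $(Y_j)$ be the given chains. The spaces $Z_{ij}=X_{i+1}\otimes Y+X_i\otimes Y_j$ form a chain in the lexicographic order, and
\[
Z_{ij}/Z_{i,j+1}\cong(X_i/X_{i+1})\otimes(Y_j/Y_{j+1})\subseteq\FF^{J_i\times J'_j}.
\]
A marked vector $z$ lies in $X'\otimes Y'$ for some finite-dimensional $X'\subseteq X^\flat$ and $Y'\subseteq Y^\flat$. Choose bases of $X'$ and $Y'$ that contain bases of all the spaces $X'\cap X_i$ and $Y'\cap Y_j$. The products of basis vectors that lie in $Z_{ij}\setminus Z_{i,j+1}$ are independent modulo $Z_{i,j+1}$. Hence if $z\in Z_{ij}$, then $z$ is a combination of products lying in $Z_{ij}$. Each of these has finitely supported image.
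\end{proof}

\begin{proposition}\label{prop: sparse}
Assume {\rm(S)}, and let $X$ be sparse. Every linear form $f$ on a small subspace $W\subseteq X^\flat$ extends to an internal linear form on $X$.
\end{proposition}
\begin{proof}
We work downwards along the chain. Suppose the internal form $g$ agrees with $f$ on $W\cap X_{i+1}$. Then the restriction of $f-g$ to $W\cap X_i$ factors through the image of $W\cap X_i$ in $\FF^{J_i}$. This image consists of finitely supported functions, so the union $J$ of their supports is small. Extend $f-g$ to all finitely supported functions on $J$. The extension is given by a map $J\to\FF$, which extends to an internal map on $J_i$ by (S). This gives an internal form on $X_i/X_{i+1}$, and hence an internal form $h$ on $X$ vanishing on $X_{i+1}$, such that $g+h$ agrees with $f$ on $W\cap X_i$.
\end{proof}

\section{Layers of Galois groups}\label{sec: layers}

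\begin{notation}\label{not: G}
Let $q$ be $0$ or a prime, let $e\geq2$, and put $m=e!$. Let $\bar t=(t_1,\dots,t_d)$ with $d\geq1$. An \emph{$e$-polynomial} over a field $k$ is an element of $k[\bar t,Y]$ of total degree at most $e$ that is monic and separable in $Y$.

In this section we fix an algebraically closed field $k$ of characteristic $q$, a regularization $(u_\tau)$ of a small set $I$, and $e$-polynomials $f_{i,\tau}$ over $k$ for $i\in u_\tau$.
\begin{itemize}
\item[(i)] $G_\tau$ is the Galois group over $k(\bar t)$ of the joint splitting field of the $f_{i,\tau}$, and $G=\prod G_\tau/D$.
\item[(ii)] For a finite $u\subseteq I$, $B_u\trianglelefteq G$ is the internal subgroup fixing all roots of the $f_{i,\tau}$ with $i\in u$. We let $\CB$ be the set of these subgroups.
\end{itemize}
The family $\CB$ is small and closed under finite intersections, and $G/B$ is finite for $B\in\CB$.
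\end{notation}

\begin{remark}\label{rmk: line}
We may assume $d=1$. Indeed, substitute $\bar a+\bar bt$ for $\bar t$, where $\bar a\bar b$ is algebraically independent over $k$. By Bertini's theorem, the preimage of a generic line in an irreducible finite separable cover of affine space is geometrically irreducible \cite[Section 6]{Jou83}. So the substitution gives $e$-polynomials over $k(\bar a,\bar b)^\alg$ with the same Galois group, acting in the same way on the roots.

For $d=1$ and $B\in\CB$, the fixed field of $B_\tau$ is the function field of a curve. Its number of branch points over the line is bounded independently of $\tau$, by the degrees of the discriminants. So is its genus, by Castelnuovo's inequality \cite[Section 3.11]{Sti09}.
\end{remark}

\begin{definition}
The \emph{kind} of a chief factor is the prime $\ell$ if the factor is an $\ell$-group, and is \emph{nonabelian} otherwise. Let $\kappa_0,\dots,\kappa_{r-1}$ be a list that runs $m$ times through the primes $\le m$ and the kind `nonabelian'. At each $\tau$, put $N_0=G_\tau$, and let $N_{j+1}$ be the intersection of $N_j$ with all $M\trianglelefteq G_\tau$ such that $M\le N_j$ and $N_j/M$ is a chief factor of $G_\tau$ of kind $\kappa_j$.

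We also write $N_j$ for the resulting internal subgroups of $G$. The \emph{layers} of $G$ are the groups $L_j=N_j/N_{j+1}$. For $B\in\CB$, the group $L_{j,B}=N_jB/N_{j+1}B$ is a finite quotient of $L_j$.
\end{definition}

\begin{remark}\label{rmk: layers}
The group $G_\tau$ is a subdirect product of groups of order at most $m$. This gives the following.
\begin{itemize}
\item[(i)] Each $N_j$ is characteristic in $G_\tau$, and $N_r=1$. Indeed, a nontrivial image of $N_j$ in a quotient of $G_\tau$ of order at most $m$ shrinks during each run through the kinds.
\item[(ii)] $L_j$ is an internal direct product of minimal normal subgroups of $G/N_{j+1}$ of kind $\kappa_j$. Each has order at most $m$, by the Jordan--H\"older theorem.
\item[(iii)] Consequently, the kernel of $L_j\to L_{j,B}$ has a direct complement in $L_j$ that is normal in $G/N_{j+1}$.
\end{itemize}
\end{remark}

\begin{notation}
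Fix a prime $\ell\neq q$. The exponent of $G_\tau$ divides $m!$, so there is a finite field $\FF$ of characteristic $\ell$ that is a splitting field for all $G_\tau$. Let $\CS$ be an internal set of representatives of the simple $\FF G$-modules.

A cohomology class has \emph{level} $B\in\CB$ if its coefficient module is finite-dimensional and killed by $B$, and the class is inflated from the corresponding cohomology group for $G/B$. We mark a direct sum of cohomology groups by the span of the classes that have a level. We mark $\bigoplus_{V\in\CS}V$ by the span of the summands killed by some $B\in\CB$, and likewise for $\bigoplus_{V\in\CS}V^*$. These two spaces are sparse by Lemma \ref{lem: closure}(i).
\end{notation}

The next lemma is the only place where ramification is used.

\begin{lemma}\label{lem: H1}
For every internal family $(M_a)_{a\in A}$ of $\FF G$-modules, $\bigoplus_aH^1(G,M_a)$ is sparse.
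\end{lemma}
\begin{proof}
Assume $d=1$. At each $\tau$, choose an inertia group $I_x\le G_\tau$ over each branch point $x$. Consider the restriction map
\[
\bigoplus_aH^1(G,M_a)\longrightarrow\bigoplus_{a,x}H^1(I_x,M_a).
\]
Let $M=M_a$ be finite-dimensional and killed by $B\in\CB$. The group $I_x$ is cyclic modulo a normal $q$-subgroup, which is trivial if $q=0$. Since $\ell\neq q$, we get $\dim H^1(I_x,M)\le\dim M$. A class of level $B$ restricts to zero unless $x$ is a branch point of the fixed field of $B$, and there are finitely many such $x$. So marked vectors land in finitely many summands of finite dimension.

Now take a class of $H^1(G,M)$ in the kernel. It vanishes on all conjugates of all $I_x$. Its restriction to $B$ is therefore a homomorphism $B\to M$ that defines an unramified elementary abelian $\ell$-cover of the curve fixed by $B$. If that curve has genus $g$, such homomorphisms form a space of dimension at most $2g\dim M$. The classes that vanish on $B$ come from $H^1(G/B,M)$. Hence the part of the kernel in $H^1(G,M)$ has finite dimension. Lemma \ref{lem: closure}(i) and (ii) complete the proof.
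\end{proof}

\begin{lemma}\label{lem: main}
\begin{itemize}
\item[(i)] For each $j\le r$, the space $\CY_j=\bigoplus_{V\in\CS}H^1(N_j,V)^G$ is sparse.
\item[(ii)] If $\kappa_j=\ell$, then $Q=\Hom(L_j,\FF)$, marked by $\bigcup_{B\in\CB}\Hom(L_{j,B},\FF)$, is sparse.
\end{itemize}
\end{lemma}
\begin{proof}
For $j=0$, (i) is Lemma \ref{lem: H1}. Assume (i) for some $j<r$. We prove (ii) for $j$ and (i) for $j+1$. Write $\Lambda=N_j$, $N=N_{j+1}$, $L=L_j$, and $L_B=L_{j,B}$.

Suppose $\kappa_j=\ell$, and let $W\in\CS$. The image of an equivariant homomorphism $\Lambda\to W$ is a semisimple $\FF_\ell G$-module, so the homomorphism factors through $L$. It is zero unless $\Lambda$ acts trivially on $W$, and in that case
\begin{equation}\label{eq: hom}
\Hom_G(L,W)=\Hom_G(\Lambda,W)=H^1(\Lambda,W)^G.
\end{equation}
Since $Q$ is semisimple and $\FF$ is a splitting field, evaluation gives an isomorphism of $G$-modules
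\begin{equation}\label{eq: Q}
Q\cong\bigoplus_{W\in\CS}\Hom_G(L,W)\otimes W^*.
\end{equation}
It is compatible with the same isomorphism for $L_B$, in which only modules killed by $B$ occur. Thus $Q$ embeds into $\CY_j\otimes\bigoplus_WW^*$, with marked vectors going to marked vectors. This proves (ii), by Lemma \ref{lem: closure}.

We turn to $\CY_{j+1}$. If $N$ acts nontrivially on $V\in\CS$, then $V^N=0$, so restriction $H^1(G,V)\to H^1(N,V)^G$ is an isomorphism. The same holds in each $G/B$ with $B$ killing $V$. By Lemma \ref{lem: H1}, the sum of these summands of $\CY_{j+1}$ is sparse.

From now on, $V$ ranges over the simple modules on which $N$ acts trivially. We have an exact sequence of $G$-modules
\[
0\to H^1(L,V)\to H^1(\Lambda,V)\to H^1(N,V)^\Lambda\xrightarrow{\ \alpha\ }H^2(L,V).
\]
Put $U=\ker\alpha$. Taking invariants in $0\to H^1(L,V)\to H^1(\Lambda,V)\to U\to0$ gives
\[
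0\to H^1(L,V)^G\to H^1(\Lambda,V)^G\to U^G\xrightarrow{\ \beta\ }H^1(G,H^1(L,V)).
\]
So the three successive quotients of the chain $H^1(N,V)^G\supseteq U^G\supseteq\ker\beta\supseteq0$ embed into
\[
P_1(V)=H^2(L,V),\qquad P_2(V)=H^1(G,H^1(L,V)),\qquad P_3(V)=H^1(\Lambda,V)^G/H^1(L,V)^G.
\]
For $B$ killing $V$, let $P_1^B(V)$, $P_2^B(V)$, $P_3^B(V)$ be the same spaces formed in $G/B$. We mark $\bigoplus_VP_i(V)$ by the span of the images of the $P_i^B(V)$.

\medskip
\noindent\underline{Claim 1.} The three embeddings send marked vectors to marked vectors.

\smallskip
\noindent{\it Proof of Claim 1.} Let $B$ kill $V$. Inflation maps the two sequences for $G/B$ to those for $G$. The kernel of $L\to L_B$ acts trivially on $V$. By Remark \ref{rmk: layers}(iii), it has a $G$-invariant complement, and restriction to this complement is a $G$-equivariant left inverse of $H^n(L_B,V)\to H^n(L,V)$. Hence $P_1^B(V)\to P_1(V)$ is injective. Also $H^1(L_B,V)$ is a direct summand of the $G$-module $H^1(L,V)$, and inflation is injective in degree one, so $P_2^B(V)\to P_2(V)$ is injective. Therefore a class of level $B$ that lies in $U^G$, or in $\ker\beta$, already lies in the corresponding subspace for $G/B$. Its image then comes from $P_2^B(V)$, or from $P_3^B(V)$, respectively. For $P_1$ the claim is naturality. $\dashv$

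\medskip
\noindent\underline{Claim 2.} $\bigoplus_VP_i(V)$ is sparse for $i=1,2,3$.

\smallskip
\noindent{\it Proof of Claim 2.} There are three cases.

\smallskip
\noindent\underline{Case 1.} $\kappa_j$ is a prime other than $\ell$, possibly $q$. Then $H^n(L,V)=0$ for $n>0$. So $P_1(V)=P_2(V)=0$, and $\bigoplus_VP_3(V)$ is a subspace of $\CY_j$.

\smallskip
\noindent\underline{Case 2.} $\kappa_j=\ell$. A normal $\ell$-subgroup of $G/N$ acts trivially on the simple module $V$. So $\Lambda$ acts trivially, and $P_3(V)=0$ by \eqref{eq: hom}.

A class in $P_1(V)$ is a central extension of $L$ by $V$. Its commutator pairing is an element of $Q\otimes Q\otimes V$. If the pairing vanishes, the extension is abelian and is determined by its $\ell$-th power map, which is an element of $Q\otimes V$. Both assignments are linear and commute with inflation from $L_B$. By (ii) and Lemma \ref{lem: closure}, $\bigoplus_VP_1(V)$ is sparse.

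Finally $H^1(L,V)=Q\otimes V$, so \eqref{eq: Q} gives
\[
P_2(V)\cong\bigoplus_W\Hom_G(L,W)\otimes H^1(G,W^*\otimes V),
\]
compatibly with inflation. Thus $\bigoplus_VP_2(V)$ embeds, preserving marks, into $\CY_j\otimes\bigoplus_{W,V}H^1(G,W^*\otimes V)$. This is sparse by Lemmas \ref{lem: H1} and \ref{lem: closure}(iii).

\smallskip
\noindent\underline{Case 3.} $\kappa_j$ is nonabelian. Write $L=\prod_{a\in A}L^a$ as in Remark \ref{rmk: layers}(ii). Each $L_B$ is the product of finitely many of these factors. Let $A_V$ be the set of $a$ for which $L^a$ acts nontrivially on $V$, and put $L^{(V)}=\prod_{a\in A_V}L^a$. The factors are perfect, so the K\"unneth formula gives
\[
H^1(L,V)=H^1(L^{(V)},V),\qquad H^2(L,V)=H^2(L^{(V)},V)\oplus\bigoplus_{a\notin A_V}H^2(L^a,\FF)\otimes H^0(L^{(V)},V).
\]
Let $B$ kill $V$. Then $A_V$ is contained in the finite set of factors of $L_B$. All summands of $H^2(L,V)$ have finite dimension, and the image of $P_1^B(V)$ lies in finitely many of them. This handles $P_1$, by Lemma \ref{lem: closure}(i). Moreover $H^1(L,V)=H^1(L_B,V)$ is finite-dimensional and killed by $B$, so Lemma \ref{lem: H1} handles $P_2$.

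For $P_3$, choose at each $\tau$ and for each $V$ a linear projection $\pi_V$ of $H^1(\Lambda,V)^G$ onto $H^1(L,V)^G$. If $B$ kills $V$, then the range of $\pi_V$ consists of classes of level $B$. So the maps $1-\pi_V$ embed $\bigoplus_VP_3(V)$ into $\CY_j$, preserving marks. $\dashv$

\medskip
By the two claims and Lemma \ref{lem: closure}(ii), $\CY_{j+1}$ is sparse.
\end{proof}

\begin{proposition}\label{prop: layers}
Assume {\rm(S)}. If $\kappa_j=q$, assume also {\rm(L$_q$)}. Then the natural map $L_j\to\varprojlim_{B\in\CB}L_{j,B}$ is surjective.
\end{proposition}
\begin{proof}
Let $\delta$ be an element of the limit. If $\kappa_j$ is nonabelian, then $\delta$ chooses an element of $L^a$ for each $a$ in a small set of factors. Number the elements of every factor internally by integers below $m$. By (S), the choice extends internally to all factors, and gives an element of $L_j$.

If $\kappa_j=q$, then $\delta$ is a linear form on the small subspace $\bigcup_B\Hom(L_{j,B},\FF_q)$ of $\Hom(L_j,\FF_q)$. An internal extension exists by (L$_q$), and it is an element of $L_j$.

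If $\kappa_j=\ell\neq q$, then $\delta$ is an $\FF$-linear form on the marked part of $\Hom(L_j,\FF)$, which is small. By Lemma \ref{lem: main}(ii) and Proposition \ref{prop: sparse}, it is induced by an element of $L_j\otimes_{\FF_\ell}\FF$. Applying an $\FF_\ell$-linear projection $\FF\to\FF_\ell$, we get an element of $L_j$ that maps to $\delta$.
\end{proof}

\section{An $n$-variable theorem for ultrapowers}\label{sec: n-var}

\begin{notation}
Let $F$ be a countable bounded field of characteristic $q\geq0$, and let $F\prec F_0\prec F^D$ with $F_0$ small. Let $\bar t$ be a finite tuple of indeterminates. Inside $(F(\bar t)^\sep)^D$, the tuple $\bar t$ is algebraically independent over $F^D$, and we take $F_0(\bar t)^\sep$ inside this field.

Let $\fg$ be a bounded projective profinite group, and let $\rho:\fg\to\Gal(F)=\Gal(F_0)$ be a continuous homomorphism. A \emph{lift over $F$} is a continuous homomorphism $\fg\to\Gal(F(\bar t))$ that induces $\rho$ on $F^\sep$. Lifts \emph{over $F_0$} are defined in the same way. An \emph{internal lift} is a sequence $(s_\tau)$ of lifts over $F$.
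\end{notation}

The \emph{geometric subgroup} of the group of a Galois extension of $F(\bar t)$ or $F_0(\bar t)$ is the subgroup that fixes the algebraic constants.

\begin{lemma}\label{lem: transfer}
Let $E=F_0(\bar t)(z)$ be a finite Galois extension of $F_0(\bar t)$. For most $\tau$, the field $E_\tau=F(\bar t)(z_\tau)$ is Galois over $F(\bar t)$. Restriction gives an isomorphism
\[
\textstyle\prod_\tau\Gal(E_\tau/F(\bar t))/D\cong\Gal(E/F_0(\bar t))
\]
that matches the geometric subgroups.
\end{lemma}
\begin{proof}
After scaling $z$, its minimal polynomial $g$ lies in $F_0[\bar t,Y]$. The irreducibility of $g$ and the degrees in $Y$ of its absolutely irreducible factors are first-order properties of its coefficients. They pass from $F_0$ to $F^D$, and so to most $\tau$. The same is true of the identities that express the conjugates of $z$ as polynomials in $z$. This gives the isomorphism. The geometric subgroups on the left fix the constants of $E$. The order of a geometric subgroup is the degree in $Y$ of an absolutely irreducible factor, so the two subgroups agree.
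\end{proof}

There are only finitely many continuous homomorphisms from $\fg$ to a given finite group. So, for each $E$ as above, an internal lift induces the same homomorphism $\fg\to\Gal(E/F_0(\bar t))$ at most $\tau$. These homomorphisms fit together into a lift over $F_0$, which we call the \emph{limit} of the internal lift.

\begin{lemma}\label{lem: words}
Let $m<\omega$, and let $H$ be the quotient of $\fg$ by the intersection of its open normal subgroups of index at most $m$. There are group words $w_h((x_g)_{g\in H})$, for $h\in H$, with the following property. Let $\Gamma$ be a subgroup of a product of groups of order at most $m$, and let $v:H\to\Gamma$ be any map. Put $v^\#(h)=w_h((v(g))_{g\in H})$. Then
\begin{itemize}
\item[(i)] $v^\#$ is a homomorphism,
\item[(ii)] $\pi\circ v^\#=\pi\circ v$ for every homomorphism $\pi$ on $\Gamma$ such that $\pi\circ v$ is a homomorphism.
\end{itemize}
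\end{lemma}
\begin{proof}
The group $H$ is finite. Let $\Phi$ be the free group on $(x_g)_{g\in H}$ modulo the intersection of its normal subgroups of index at most $m$. Then $\Phi$ is finite, and $x_g\mapsto g$ defines a surjection $\theta:\Phi\to H$. By projectivity, $\fg\to H$ lifts to $\Phi$. The lift factors through $H$, so $\theta$ has a homomorphic section $\iota$. Let $w_h$ represent $\iota(h)$. A map $v$ induces a homomorphism $\hat v:\Phi\to\Gamma$, and $v^\#=\hat v\circ\iota$. If $\pi\circ v$ is a homomorphism, then $\pi\circ\hat v=\pi\circ v\circ\theta$, which gives (ii).
\end{proof}

\begin{theorem}[$n$-variable theorem for ultrapowers]\label{thm: n-var}
Assume {\rm(S)}, and let $s$ be a lift over $F_0$.
\begin{itemize}
\item[(i)] If $q=0$, or if $q>0$ and $D$ has {\rm(L$_q$)}, then $s$ is the limit of an internal lift.
\item[(ii)] If $q>0$ does not divide the order of $\fg$, then $s$ is conjugate in $\Gal(F_0(\bar t))$ to the limit of an internal lift.
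\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\bar t$ is nonempty. For $e\geq2$, let $E_e$ be the joint splitting field over $F_0(\bar t)$ of all $e$-polynomials over $F_0$.

\medskip
\noindent\underline{Claim.} There is an internal lift whose limit agrees with $s$ on $E_e$, exactly in case (i), and up to conjugacy in case (ii).

\smallskip
\noindent{\it Proof of Claim.} List the $e$-polynomials over $F_0$ as $(f_i)_{i\in I}$, represent them by $e$-polynomials $f_{i,\tau}$ over $F$, and regularize $I$. Let $\tilde E_\tau$ be the splitting field over $F(\bar t)$ of the $f_{i,\tau}$ with $i\in u_\tau$. Let $\tilde G_\tau$ be its Galois group and $G_\tau$ the geometric subgroup. Then $G=\prod G_\tau/D$ is as in Notation \ref{not: G}, with $k=F^\alg$. The groups $N_j$ are normal in $\tilde G=\prod\tilde G_\tau/D$, by Remark \ref{rmk: layers}(i).

The group $\tilde G$ acts on the roots of the $f_i$. By Lemma \ref{lem: transfer}, this gives a homomorphism with dense image
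\[
\pi:\tilde G\to\hat G:=\Gal(E_e/F_0(\bar t)).
\]
Let $\hat N_j$ be the closure of $\pi(N_j)$. Then $\hat N_0$ is the geometric subgroup of $\hat G$, $\hat N_r=1$, and
\[
\hat N_j/\hat N_{j+1}=\varprojlim_{B\in\CB}L_{j,B}.
\]

Put $m=e!$ and let $H$ be as in Lemma \ref{lem: words}. The groups $\tilde G_\tau$, $\tilde G$ and $\hat G$ embed into products of groups of order at most $m$. So continuous homomorphisms from $\fg$ to $\tilde G_\tau$ and to $\hat G$ factor through $H$, and we regard $s$ as a homomorphism $H\to\hat G$. By projectivity there is a lift over $F$. Restricting it to each $\tilde E_\tau$ gives a homomorphism $s_0:H\to\tilde G$. Both $\pi s_0$ and $s$ act on constants through $\rho$, so they agree modulo $\hat N_0$.

We construct homomorphisms $s_j:H\to\tilde G$ for $j\le r$ such that
\[
s_j\equiv s_0\pmod G\qquad\text{and}\qquad\pi s_j\equiv s\pmod{\hat N_j}.
\]
In case (ii) we allow $s$ to be replaced by a conjugate at each step. Suppose $s_j$ is given, and let $\delta_h$ be the class of $s(h)\,\pi s_j(h)^{-1}$ in $\hat N_j/\hat N_{j+1}$.

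Suppose first that we are in case (ii) and $\kappa_j=q$. Then $h\mapsto\delta_h$ is a cocycle of $H$ with values in an $\FF_q$-space. It is a coboundary, since $q\nmid|H|$. After conjugating $s$ by an element of $\hat N_j$, we can take $s_{j+1}=s_j$.

In all other cases Proposition \ref{prop: layers} applies. It gives $\delta'_h\in N_j$ mapping to $\delta_h$. Put $v(h)=\delta'_hs_j(h)$ and $s_{j+1}=v^\#$. We have $v\equiv s_0$ modulo $G$ and $\pi v\equiv s$ modulo $\hat N_{j+1}$. By Lemma \ref{lem: words}, $s_{j+1}$ is a homomorphism satisfying the same two congruences.

Thus $\pi s_r=s$. Since $H$ is finite, for most $\tau$ the coordinate $s_{r,\tau}$ is a homomorphism $\fg\to\tilde G_\tau$ that acts on the constants of $\tilde E_\tau$ through $\rho$. Together with $\rho$, it defines a homomorphism $\fg\to\Gal(\tilde E_\tau F^\sep/F(\bar t))$. By projectivity, this comes from a lift over $F$. Choosing arbitrary lifts at the remaining $\tau$, we get the required internal lift. $\dashv$

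\medskip
Let $E$ be one of the at most $\lambda$ finite Galois extensions of $F_0(\bar t)$. The internal lifts whose limit agrees with $s$ on $E$, exactly or up to conjugacy, form an internal set. Since $E\subseteq E_e$ for all large $e$, this set contains all but finitely many of the internal lifts given by the Claim. By Lemma \ref{lem: overspill}, one internal lift works for all $E$. In case (ii), conjugacy on every $E$ implies conjugacy, by compactness.
\end{proof}

\subsection{Comparing with Kim's $n$-variable theorem}

In \cite{Kim26}, an algebraic coordinate can always be removed at no cost. A single finite fibre is involved, finitely many instances of the formula determine it, and cofinality of the index structure absorbs these instances into the parameters. In an ultrapower there are $\lambda$ fibres, and no finite set of parameters controls them all. Theorem \ref{thm: n-var} computes the resulting cost, layer by layer.

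\begin{center}
\begin{tabular}{lll}
\hline
Kind of layer & Reason & Property of $D$ used\\
\hline
nonabelian & the factors are independent & (S)\\
$\ell\ne q$ & the dual is sparse & (S)\\
$q$, when $q\nmid|\fg|$ & lifts are conjugate & none\\
$q$, in general & linear algebra & (L$_q$)\\
\hline
\end{tabular}
\end{center}

\section{Fields with a generic automorphism}\label{sec: ACFA}

\begin{theorem}\label{thm: ACFA}
Let $T$ be a completion of ACFA of characteristic $q$. Suppose that $q=0$ and $D$ has {\rm(S)}, or that $q>0$ and $D$ has {\rm(L$_q$)}. Then $D$ saturates $T$.
\end{theorem}
\begin{proof}
In both cases $D$ has (S), by Lemma \ref{lem: S and L}. Let $(K,\sigma)\models T$ be countable, let $K\prec K_0\prec K^D$ with $K_0$ small, and let $a$ be an element of an elementary extension of $K_0$. We realize $\tp(a/K_0)$ in $K^D$.

Suppose $a$ satisfies no nonzero difference polynomial over $K_0$. Regularize the set of these polynomials. At each $\tau$, choose an element of $K$ that is not a zero of any of the finitely many nonzero polynomials assigned to $\tau$. This realizes the type, by Fact \ref{fact: ACFA}(ii).

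Otherwise $E=K_0(\sigma^i(a):i\in\mathbb Z)^\alg$ has a finite transcendence basis $\bar t$ over $K_0$. Write $\sigma_E$ for its automorphism. Put $\Omega=K(\bar t)^\alg$, and identify the field $E$ with $K_0(\bar t)^\alg\subseteq\Omega^D$. Let $\bar y=\sigma_E(\bar t)$. Since $\bar t$ is algebraic over $K_0(\bar y)$, the tuple $\bar y_\tau$ is a transcendence basis of $\Omega$ over $K$ for most $\tau$. For those $\tau$, choose an automorphism $\alpha_\tau$ of $\Omega$ that extends $\sigma$ and sends $\bar t$ to $\bar y_\tau$. For the others, choose any extension of $\sigma$.

The internal automorphism $\alpha$ agrees with $\sigma_E$ on $K_0(\bar t)$. Hence $\alpha(E)=E$, and $\alpha^{-1}\sigma_E$ is an automorphism of $E$ over $K_0(\bar t)$. Apply Theorem \ref{thm: n-var}(i) with $F=K$ and $\fg=\hat{\mathbb Z}$, so that lifts are just elements of the Galois group. We get automorphisms $\gamma_\tau$ of $\Omega$ over $K(\bar t)$ whose ultraproduct extends $\alpha^{-1}\sigma_E$.

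Now $(\Omega,\alpha_\tau\gamma_\tau)$ is a difference field extending $(K,\sigma)$. Embed it into a model $K_\tau$ of ACFA. Then $K\prec K_\tau$, and $\prod K_\tau/D$ contains $(E,\sigma_E)$. By Fact \ref{fact: ACFA}(i), it realizes $\tp(a/K_0)$. By Lemma \ref{lem: pull back}, so does $K^D$.
\end{proof}

The lower bound uses the familiar pairing given by the Artin--Schreier map $\wp(x)=x^p-x$, which goes back to \cite{Dur80}.

\begin{lemma}\label{lem: lower}
Let $F$ be a bounded field of characteristic $p>0$ such that $p$ divides the order of $\Gal(F)$. If $D$ saturates $\Th(F)$, then $D$ has {\rm(L$_p$)}.
\end{lemma}
\begin{proof}
If $F$ is finite, the hypothesis on $D$ is empty, so we tacitly assume here and below that $F$ is infinite, as all PAC fields are. Some finite separable extension $F'$ of $F$ has a cyclic extension of degree $p$. The group $F'/\wp(F')$ is therefore nonzero, and it is finite because $F'$ is bounded. So there is a nonzero additive map $\chi:F'\to\FF_p$ vanishing on $\wp(F')$, and $\chi$ is definable with parameters. The form $\chi(xy)$ is nondegenerate, and $F'$ is interpretable in $F$. Apply Lemma \ref{lem: S and L}(ii).
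\end{proof}

\begin{corollary}\label{cor: ACFA}
Let $T$ be a completion of ACFA.
\begin{itemize}
\item[(i)] If $T$ has characteristic $p>0$, then $T$ is equivalent to $\Tsp_p$ in Keisler's order.
\item[(ii)] If $T$ has characteristic $0$, then $T$ is equivalent to $\Trg$.
\end{itemize}
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm: ACFA} and Lemma \ref{lem: S and L}. If $D$ saturates $T$, then it saturates the theory of the fixed field, which is pseudofinite. The lower bounds now follow from Lemmas \ref{lem: lower} and \ref{lem: S and L}(iii) in case (i), and from Facts \ref{fact: Duret} and \ref{fact: rg} in case (ii).
\end{proof}

\section{Bounded PAC fields}\label{sec: PAC}

\begin{theorem}\label{thm: PAC}
Let $F$ be a bounded PAC field of characteristic $q$, and assume {\rm(S)}. If $q>0$ divides the order of $\Gal(F)$, assume also {\rm(L$_q$)}. Then $D$ saturates $\Th(F)$.
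\end{theorem}
\begin{proof}
We may assume $F$ is countable. Let $F\prec F_0\prec F^D$ with $F_0$ small, and let $a\in F_1\succ F_0$. We realize $\tp(a/F_0)$ in $F^D$.

We first enlarge $a$ to a countable tuple $\bar x$. If $q=0$, let $\bar x=a$ and let $\bar b$ be empty. If $q>0$, extend a $q$-basis $C_0$ of $F_0$ to a $q$-basis $C_1$ of $F_1$. Each $c\in F_1$ is a finite sum $\sum_\mu c_\mu^q\mu$ over monomials $\mu$ in $C_1$. Close $\{a\}$ under adding the coefficients $c_\mu$ and the elements of $C_1\setminus C_0$ that occur. Let $\bar x$ enumerate the result, and put $\bar b=\bar x\cap(C_1\setminus C_0)$. Then $C_0\cup\bar b$ is a $q$-basis of $F_0(\bar x)$. Note that $\bar b$ is empty unless $F$ has infinite degree of imperfection.

Let $\Sigma$ be the following small set of formulas over $F_0$ satisfied by $\bar x$.
\begin{itemize}
\item[(i)] The quantifier-free type of $\bar x$.
\item[(ii)] The formulas saying that $\bar b$ is $q$-independent over $F_0$.
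\item[(iii)] For each monic separable $f\in F_0[\bar x][Y]$, the formula saying that $f$ has a root, or its negation.
\end{itemize}

\medskip
\noindent\underline{Claim 1.} $\Sigma$ implies $\tp(\bar x/F_0)$.

\smallskip
\noindent{\it Proof of Claim 1.} Let $\Sigma$ be realized in $F_2\succ F_0$. By (i), we may identify the realization with $\bar x$. By (ii), both $F_1$ and $F_2$ are separable over $F_0(\bar x)$. By (iii), the same separable polynomials over $F_0(\bar x)$ have roots in the two fields. So the relative separable closures of $F_0(\bar x)$ in $F_1$ and $F_2$ are isomorphic over $F_0(\bar x)$ \cite[Section 20.6]{FJ08}. The fields $F_1$ and $F_2$ are regular over these closures, and Fact \ref{fact: PAC}(iii) applies. $\dashv$

\medskip
\noindent\underline{Claim 2.} For each finite subtuple $\bar x'$ of $\bar x$, the set $\Sigma'$ of formulas of $\Sigma$ that involve only $\bar x'$ is realized in $F^D$.

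\smallskip
\noindent{\it Proof of Claim 2.} The extension $F_0(\bar x')/F_0$ is finitely generated and separable, and $\bar b\cap\bar x'$ is $q$-independent in it over $F_0$. So it has a separating transcendence basis $\bar t\supseteq\bar b\cap\bar x'$. Let $M$ be the relative separable closure of $F_0(\bar t)$ in $F_1$. It contains $\bar x'$, and it determines the formulas of $\Sigma'$ of the forms (i) and (iii).

Put $\fg=\Gal(F)$ and $\rho=\mathrm{id}$. Restriction $\Gal(F_1)\to\Gal(F_0(\bar t))$ is a lift $s$ over $F_0$, and the fixed field of $s(\fg)$ is $M$. By Theorem \ref{thm: n-var}, there is an internal lift $(s_\tau)$ whose limit $s'$ is conjugate to $s$. So the fixed field $M'$ of $s'(\fg)$ is isomorphic to $M$ over $F_0(\bar t)$.

Let $R_\tau\subseteq F(\bar t)^\sep$ be the fixed field of $s_\tau(\fg)$. It is a countable regular extension of $F$, and $\Gal(R_\tau)\to\Gal(F)$ is an isomorphism. By Fact \ref{fact: PAC}(ii), embed $R_\tau$ into some $F_\tau\succ F$, with $F_\tau/R_\tau$ separable if $\bar b$ is nonempty. Since $\Gal(F_\tau)\to\Gal(F)$ is an isomorphism, so is $\Gal(F_\tau)\to\Gal(R_\tau)$. Hence $R_\tau$ is the relative separable closure of $F(\bar t)$ in $F_\tau$.

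An element $y\in F_0(\bar t)^\sep$ is fixed by $s'(\fg)$ exactly when $y_\tau\in R_\tau$ for most $\tau$. Therefore the relative separable closure of $F_0(\bar t)$ in $\prod F_\tau/D$ is $M'$. The image of $\bar x'$ in $M'$ then satisfies the formulas of $\Sigma'$ of the forms (i) and (iii). If $\bar b$ is nonempty, then $F_\tau/F(\bar t)$ is separable, so $\bar t$ is $q$-independent over $F$ in $F_\tau$. This gives the formulas of the form (ii). By Lemma \ref{lem: pull back}, $\Sigma'$ is realized in $F^D$. $\dashv$

\medskip
Apply Claim 2 to longer and longer initial segments of $\bar x$, and fill in the other coordinates arbitrarily. We get a sequence in the internal set $(F^\omega)^D$ that eventually satisfies each formula of $\Sigma$. By Lemma \ref{lem: overspill}, $\Sigma$ is realized in $F^D$. By Claim 1, so is $\tp(a/F_0)$.
\end{proof}

\begin{corollary}\label{cor: PAC}
Let $F$ be a bounded PAC field that is not separably closed.
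\begin{itemize}
\item[(i)] If $F$ has characteristic $p>0$ and $p$ divides the order of $\Gal(F)$, then $\Th(F)$ is equivalent to $\Tsp_p$ in Keisler's order.
\item[(ii)] Otherwise, $\Th(F)$ is equivalent to $\Trg$.
\end{itemize}
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm: PAC} and Lemma \ref{lem: S and L}. The lower bounds follow from Lemmas \ref{lem: lower} and \ref{lem: S and L}(iii) in case (i), and from Facts \ref{fact: Duret} and \ref{fact: rg} in case (ii).
\end{proof}

\begin{corollary}
Let $p$ be a prime.
\begin{itemize}
\item[(i)] All pseudofinite fields of characteristic $p$ and all completions of ACFA of characteristic $p$ lie in one Keisler class, that of $\Tsp_p$.
\item[(ii)] Every complete countable theory that is interpretable, with finitely many parameters, in one of these theories lies below $\Tsp_p$.
\item[(iii)] A PAC field of characteristic $p$ with absolute Galois group $\mathbb Z_\ell$ is equivalent to $\Tsp_p$ if $\ell=p$, and to $\Trg$ if $\ell\neq p$.
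\item[(iv)] The Keisler class of a simple unstable PAC field does not depend on its degree of imperfection.
\end{itemize}
\end{corollary}

Boundedness enters Theorem \ref{thm: n-var} through the finiteness of the group $H$. For unbounded fields, infinitely many elements of the Galois group would have to be lifted at once.

\begin{question}
Is the Keisler class of an arbitrary PAC field $F$ determined by its characteristic and the theory of the complete system of $\Gal(F)$?
\end{question}

\end{document}
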